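\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Kg}{\mathrm K}

\title{A Short Proof of the Classification of\\ Smooth Alignable Voss Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An alignable net is a grid that folds onto a single curve by a scissor motion, and a Voss net is a conjugate net of geodesics. Rasoulzadeh recently characterized the non-developable surfaces that carry an alignable Voss net as certain rotation fields of helicoidal pseudospherical surfaces and of Amsler surfaces. We give a short proof of this theorem from two observations. First, an alignable geodesic net carries three closed $1$-forms, whose differences give coordinates in which the metric has a translation symmetry. Second, by the Theorema Egregium, the metric of a Voss net determines the second fundamental form and the asymptotic angle of its pseudospherical surface, so these inherit the symmetry. The proof uses neither the Codazzi system of the Voss surface nor the sine-Gordon equation. The same coordinates give one normal form for both classes of surfaces.
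\end{abstract}

\noindent\textbf{Key words.} alignable nets, Voss surfaces, pseudospherical surfaces, Amsler surfaces, rotation fields

\smallskip
\noindent\textbf{MSC codes.} 53A05, 53A17

\section{Introduction}

A gridshell of flexible laths is easier to transport if it can be closed like a pair of scissors. This requires that the two routes along the grid between two opposite corners of a mesh be equally long. Tellier \cite{Tellier} brought nets with this property into the design of deployable structures and called them \emph{alignable}. The length condition is also that of the classical \emph{Kurvennetze ohne Umwege}, which go back to Scheffers (see \cite{Schneidt}). Pellis \cite{Pellis} proved by moving frames that a surface with an alignable net of geodesics is isometric to a surface of revolution.

\subsection{Background on Voss surfaces}
Conjugate nets of geodesics were studied in 1888 by Voss \cite{Voss}, who related them to surfaces of constant negative curvature. In kinematic terms, a non-developable Voss surface is the rotation field of an infinitesimal bending of a pseudospherical surface \cite[Chap.~XI]{Eisenhart}. Marvan \cite{Marvan} gives a recent account from the side of integrable systems.

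\paragraph{Work closest to this article}
Gambier \cite{Gambier} examined the Voss nets whose metric coefficients depend only on the sum of the two parameters. He found two families, each governed by an ordinary differential equation, and Lin and Conte \cite{LinConte} recognized the second equation as a case of Painlev\'e~III. The theorem considered here is due to Rasoulzadeh \cite[Theorem~4.9]{Ras}. It says that a Voss surface is alignable exactly when it is a rotation field of a helicoidal pseudospherical surface or an Amsler surface whose symmetry field bisects the Voss net.

The proof in \cite{Ras}, which is the only one we know, starts from the Codazzi system of the Voss net. It derives and solves a wave equation for the logarithm of the ratio of the two speeds, and builds a vector field from the solution. It then rewrites the sine-Gordon equation with the help of a second vector field, in order to show that the first is a symmetry of the pseudospherical surface. The intrinsic symmetry of the Voss surface is deduced afterwards \cite[Corollary~4.12]{Ras}.

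\subsection{Contribution and outline}
We take these steps in the opposite order, and the differential equations then become unnecessary. The intrinsic symmetry is read off from the lengths of the net, and the Theorema Egregium transfers it to the pseudospherical surface. No result of \cite{Ras} or \cite{Pellis} is assumed.

Section~\ref{sec:notation} fixes the terminology and lists the three textbook facts on which the proof rests.

Section~\ref{sec:V} proves the classical correspondence between Voss nets and pseudospherical surfaces, using Lelieuvre's formulas as in \cite{Ras}. The identity that transfers the symmetry is \eqref{eq:area}.

Section~\ref{sec:main} contains the proof of the classification, which consists of Lemma~\ref{lem:geodesic} and Theorem~\ref{thm:main}. The lemma is an explicit version of the theorem of Pellis. For Voss nets its first part is \cite[Lemma~4.8]{Ras}, and the factor $1-\cos\varphi$ in its second part also arises in \cite{Ras}, from the Codazzi system. Our contribution is the derivation of the lemma from the linear identities \eqref{eq:three}, and the transfer argument. Given the lemma, sufficiency follows as in \cite{Ras}.

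Section~\ref{sec:forms}, which is not needed for the theorem, derives the fundamental forms of both classes at once.

\section{Notation and Conventions}\label{sec:notation}

We use the terminology of \cite{Ras}. All maps are smooth. A \emph{net} is an immersion $\psi\colon\Omega\to\R^3$, where $\Omega$ is a simply connected domain in the $(u,v)$-plane. A \emph{surface element} is a net taken up to reparametrization, and it \emph{supports} each of its representatives. A \emph{box reparametrization} is a change of coordinates of the form $(u,v)\mapsto(p(u),q(v))$.

We write $I_\psi$, $II_\psi$ and $\Kg_\psi$ for the fundamental forms and the Gaussian curvature, and $\Lie$ for the Lie derivative. A unit normal $\nu$ satisfies
\begin{equation}\label{eq:gaussmap}
  \nu_u\times\nu_v=\Kg_\psi\,\psi_u\times\psi_v .
\end{equation}
The net is \emph{conjugate} if $\psi_{uv}\perp\nu$, \emph{asymptotic} if $\psi_{uu},\psi_{vv}\perp\nu$, and \emph{geodesic} if the unit tangent of every coordinate line has normal derivative along that line. Box reparametrizations preserve these properties. The \emph{angle} of the net is the angle between $\psi_u$ and $\psi_v$, taken in $(0,\pi)$.

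We use the following facts \cite[\S4-3 and \S5-11]{doCarmo}.
\begin{itemize}
  \item \emph{Theorema Egregium.} Local isometries preserve the Gaussian curvature.
  \item \emph{Bonnet's uniqueness theorem.} Two nets on one domain with the same two fundamental forms differ by a rigid motion.
  \item \emph{Chebyshev property.} An asymptotic net with $\Kg_\psi=-1$ satisfies $|\psi_u|_v=|\psi_v|_u=0$. Equivalently, $\psi_{uv}$ is normal.
\end{itemize}

A map $\eta\colon\Omega\to\R^3$ is a \emph{rotation field} of $\psi$ if $\eta\times\dd\psi=\dd\xi$ for some map $\xi$, which is then an infinitesimal isometric deformation of $\psi$. This notion does not depend on the coordinates. Since $\Omega$ is simply connected, it is equivalent to
\begin{equation}\label{eq:rotation}
  \eta_u\times\psi_v=\eta_v\times\psi_u .
\end{equation}
For surface elements, $V\in\mathfrak R(K)$ means that some representative of $V$ is a rotation field of some representative of $K$.

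\section{V-nets as Rotation Fields of K-nets}\label{sec:V}

\begin{definition}
A \emph{K-net} is an asymptotic net of Gaussian curvature $-1$, and a \emph{K-surface} is the surface element it represents.\footnote{Every surface of curvature $-1$ is locally of this form. That a K-surface supports a K-net is also the convention of \cite{Ras}; see the proof of Proposition~3.8 there. We do not require the coordinate lines to have unit speed.} A \emph{V-net} is a conjugate geodesic net whose Gaussian curvature has no zeros. A \emph{V-surface} is a surface element $V$ with $V\in\mathfrak R(K)$ for some K-surface $K$.
\end{definition}

For a K-net $\psi$ we denote the angle by $\omega$ and write $II_\psi=2M\,\dd u\,\dd v$. For a geodesic net $\eta$ we denote the angle by $\varphi$ and put
\[
  A=|\eta_u|,\qquad B=|\eta_v|,\qquad
  t_1=\frac{\eta_u}{A},\qquad t_2=\frac{\eta_v}{B},\qquad
  \bar E_1=\frac{\partial_u}{A},\qquad \bar E_2=\frac{\partial_v}{B}.
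\]
Thus $(t_1)_u$ and $(t_2)_v$ are normal.

\begin{proposition}\label{prop:VK}
\leavevmode
\begin{enumerate}
  \item[\textup{(a)}] Let the net $\eta$ be a rotation field of a K-net $\psi$. Then $\eta$ is a V-net, one of the relations $\omega=\varphi$ and $\omega=\pi-\varphi$ holds on all of $\Omega$, and
  \begin{equation}\label{eq:area}
    |M|=|\psi_u\times\psi_v|=|\Kg_\eta|\,|\eta_u\times\eta_v| .
  \end{equation}
  \item[\textup{(b)}] Every V-net is a rotation field of a K-net.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The scalar products of \eqref{eq:rotation} with $\psi_u$ and $\psi_v$ show that $\eta_u$ and $\eta_v$ are tangent to $\psi$. So the two nets share a unit normal $\nu$. The first equality in \eqref{eq:area} expresses $\Kg_\psi=-1$, and the second follows by applying \eqref{eq:gaussmap} to both nets. In particular $M$ and $\Kg_\eta$ have no zeros.

Equation \eqref{eq:rotation} now says that $\eta_u=a\psi_u+c\psi_v$ and $\eta_v=b\psi_u-a\psi_v$ for some functions $a,b,c$. Differentiating gives $aM=\langle\eta_{uv},\nu\rangle=-aM$. Hence $a=0$, the net $\eta$ is conjugate, and
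\begin{equation}\label{eq:parallel}
  t_1=\pm\psi_v/|\psi_v|,\qquad t_2=\pm\psi_u/|\psi_u|
\end{equation}
with constant signs. This relates the angles as claimed. By the Chebyshev property, $(t_1)_u$ and $(t_2)_v$ are normal, so $\eta$ is geodesic.

(b) Let $\eta$ be a V-net with unit normal $\nu$. Conjugacy means $\langle\nu_v,t_1\rangle=0$ and $\langle\nu_u,t_2\rangle=0$. Differentiating these in $u$ and in $v$, respectively, gives $\nu_{uv}\perp t_1,t_2$. Hence Lelieuvre's equations
\[
  \psi_u=\nu\times\nu_u,\qquad \psi_v=\nu_v\times\nu
\]
are compatible and have a solution $\psi$ on $\Omega$. As $\psi_u\times\psi_v=-\nu_u\times\nu_v\neq0$, it is a net with normal $\nu$ and curvature $-1$. It is asymptotic because $\psi_u\perp\nu_u$ and $\psi_v\perp\nu_v$. Finally, $\eta_u$ and $\psi_v$ are parallel, both being orthogonal to $\nu$ and $\nu_v$, and likewise $\eta_v$ and $\psi_u$ are parallel. So both sides of \eqref{eq:rotation} vanish.
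\end{proof}

In the situation of (a), the pair $(\bar E_1,\bar E_2)$ is the \emph{induced V-frame}. A vector field \emph{bisects} it if it is parallel to $\bar E_1-\bar E_2$ or to $\bar E_1+\bar E_2$. The frame in \cite{Ras} agrees with ours up to signs, which do not affect this condition.

\section{The K-surfaces of Alignable V-surfaces}\label{sec:main}

\subsection{Helicoidal Surfaces \& Amsler Surfaces}

\begin{definition}\label{def:symmetric}
Let $\psi$ represent a K-surface $K$, and let $Y$ be a vector field on $\Omega$ without zeros. Relative to $Y$, the surface $K$ is
\begin{itemize}
  \item \emph{helicoidal} if $\Lie_YII_\psi=0$ and $\Lie_YI_\psi=0$,
  \item an \emph{Amsler surface} if $\Lie_YII_\psi=0$, $\Lie_YI_\psi\neq0$ and $\dd\omega(Y)=0$.
\end{itemize}
In both cases $Y$ is called \emph{the $II$-Killing field} of $K$.
\end{definition}

The relation $\dd\omega(Y)=0$ holds in the helicoidal case too, since there the flow of $Y$ preserves both the asymptotic directions and all angles.

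\begin{remark}
The first condition is equivalent to local invariance under a screw motion with velocity field $\dd\psi(Y)$. Indeed, if the local flow $\Phi^t$ of $Y$ preserves both forms, then Bonnet's theorem gives $\psi\circ\Phi^t=G^t\circ\psi$ near any point, with rigid motions $G^t$. These are determined by the frame at one point and so are smooth in $t$. Differentiating at $t=0$ gives $\dd\psi(Y)=r\times\psi+s$ with $r,s\in\R^3$. Any open piece of the surface determines $r$ and $s$, so they are the same on all of $\Omega$. The converse holds because rigid motions preserve both forms.
\end{remark}

\subsection{Alignable Geodesic Nets}

\begin{definition}[\cite{Pellis,Ras}]
A net $\eta$ is \emph{alignable} if, for each rectangle $[u_0,u_1]\times[v_0,v_1]\subset\Omega$, it maps the two boundary paths from $(u_0,v_0)$ to $(u_1,v_1)$ to curves of equal length. An \emph{alignable V-surface} is a V-surface that has an alignable V-net among its representatives.
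\end{definition}

The difference of the two lengths is the integral of the \emph{length form} $\ell=|\eta_u|\,\dd u+|\eta_v|\,\dd v$ around the rectangle. By Stokes' theorem, $\eta$ is alignable if and only if $\dd\ell=0$.

\begin{lemma}\label{lem:geodesic}
Let $\eta$ be a geodesic net.
\begin{enumerate}
  \item[\textup{(a)}] The net is alignable if and only if $\dd\varphi(\bar E_1-\bar E_2)=0$.
  \item[\textup{(b)}] If it is alignable, there is a map $(p,q)\colon\Omega\to\R^2$, locally a box reparametrization, such that
  \begin{equation}\label{eq:metric}
    I_\eta=\frac{\dd p^2+2\cos\varphi\,\dd p\,\dd q+\dd q^2}{(1-\cos\varphi)^2},
    \qquad
    Y:=\partial_p-\partial_q=\frac{\bar E_1-\bar E_2}{1-\cos\varphi}.
  \end{equation}
  In particular $\dd\varphi(Y)=0$, and $Y$ is a Killing field of $I_\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the $1$-forms
\[
  \sigma_1=\langle t_1,\dd\eta\rangle=A\,\dd u+B\cos\varphi\,\dd v,
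  \qquad
  \sigma_2=\langle t_2,\dd\eta\rangle=A\cos\varphi\,\dd u+B\,\dd v .
\]
They are closed.\footnote{This is Gauss's lemma on geodesic parallels. Gambier describes Voss nets by the primitives of these two forms; see \cite[\S1]{LinConte}.} Indeed, $\dd\sigma_1(\partial_u,\partial_v)=\langle(t_1)_u,\eta_v\rangle-\langle(t_1)_v,\eta_u\rangle$, where the first term vanishes because $(t_1)_u$ is normal and the second because $|t_1|=1$. The case of $\sigma_2$ is symmetric. Now
\begin{equation}\label{eq:three}
\begin{gathered}
  \sigma_1+\sigma_2=(1+\cos\varphi)\,\ell,\\
  \ell-\sigma_2=(1-\cos\varphi)A\,\dd u,\qquad
  \ell-\sigma_1=(1-\cos\varphi)B\,\dd v .
\end{gathered}
\end{equation}
The first line gives $(1+\cos\varphi)\,\dd\ell=\sin\varphi\,\dd\varphi\wedge\ell$. This proves (a), as $\bar E_1-\bar E_2$ spans the kernel of $\ell$. If $\dd\ell=0$, then the two forms in the second line are closed. Writing them as $\dd p$ and $\dd q$ gives \eqref{eq:metric}.
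\end{proof}

\subsection{The Classification}

\begin{theorem}[Rasoulzadeh {\cite[Theorem~4.9]{Ras}}]\label{thm:main}
A surface element $V$ is an alignable V-surface if and only if $V\in\mathfrak R(K)$ for a K-surface $K$ with the following two properties:
\begin{itemize}
  \item $K$ is helicoidal or an Amsler surface,
  \item the $II$-Killing field of $K$ bisects the induced V-frame.
\end{itemize}
\end{theorem}

\begin{proof}
\textit{Necessity.} Let $\eta$ be an alignable V-net of $V$. By Proposition~\ref{prop:VK}(b), it is a rotation field of a K-net $\psi$; let $K$ be the surface element of $\psi$. The field $Y$ of Lemma~\ref{lem:geodesic} is defined on all of $\Omega$, has no zeros, and bisects the V-frame.

We work in the local coordinates $(p,q)$, in which $\psi$ is still a K-net and $Y=\partial_p-\partial_q$. By the lemma, $Y$ annihilates $\varphi$ and $|\eta_p\times\eta_q|$. Being a Killing field, it also annihilates $\Kg_\eta$, by the Theorema Egregium. Proposition~\ref{prop:VK}(a) then shows that it annihilates $\omega$ and the coefficient $M$ of $II_\psi=2M\,\dd p\,\dd q$. Thus
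\[
  \dd\omega(Y)=0,\qquad \Lie_YII_\psi=0 .
\]
So $K$ is helicoidal if $\Lie_YI_\psi=0$, and is an Amsler surface otherwise.

The same alternative holds at every point. To see this, put $f=|\psi_p|$ and $g=|\psi_q|$, so that $f_q=g_p=0$. Since $Y$ annihilates $fg=|M|/\sin\omega$, we have $f_p/f=g_q/g=:\mu$. The left side is independent of $q$ and the right side of $p$, so $\mu$ is constant on $\Omega$. Hence
\[
  \Lie_YI_\psi=\Lie_Y\bigl(f^2\,\dd p^2+2fg\cos\omega\,\dd p\,\dd q+g^2\,\dd q^2\bigr)=2\mu\,(f^2\,\dd p^2-g^2\,\dd q^2)
\]
vanishes everywhere or nowhere.

\textit{Sufficiency.} Represent $K$ by a K-net $\psi$ and $V$ by a rotation field $\eta$ of $\psi$. After replacing $v$ by $-v$ if necessary, the $II$-Killing field $Y$ is parallel to $\bar E_1-\bar E_2$; one choice serves on all of $\Omega$, because $\Omega$ is connected and $Y$ has no zeros. In both cases $\dd\omega(Y)=0$. So by Proposition~\ref{prop:VK}(a), $\eta$ is a V-net with $\dd\varphi(Y)=0$, and by Lemma~\ref{lem:geodesic}(a) it is alignable.
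\end{proof}

\begin{remark}
The $II$-Killing field in the theorem is unique up to a constant factor. Indeed, $\varphi$ is not constant on any open set, for otherwise the metric \eqref{eq:metric} would be flat there. So $\dd\omega\neq0$ on a dense set, and any other field as in Definition~\ref{def:symmetric} has the form $\rho Y$. Then $0=\Lie_{\rho Y}II_\psi$ is twice the symmetric product of $\dd\rho$ with the nonzero form $II_\psi(Y,\cdot)$, which forces $\dd\rho=0$.
\end{remark}

\section{Alignable V-surfaces of the First and Second Kind}\label{sec:forms}

In \cite{Ras}, an alignable V-net is said to be of the \emph{first kind} if its K-surface is helicoidal and of the \emph{second kind} if it is an Amsler surface. These are the cases $\mu=0$ and $\mu\neq0$ above, and the coordinates $(p,q)$ describe them together.

\begin{corollary}\label{cor:forms}
Locally, and up to a box reparametrization and the choice of normal, every alignable V-net has the first fundamental form \eqref{eq:metric} and the second fundamental form
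\begin{equation}\label{eq:second}
  II_\eta=\cot\frac{\varphi}{2}\,\bigl(f_0e^{\mu p}\,\dd p^2+\varepsilon g_0e^{\mu q}\,\dd q^2\bigr).
\end{equation}
Here $\mu\in\R$, $f_0,g_0>0$, $\varepsilon=\pm1$, and $\varphi\in(0,\pi)$ is a function of $x=p+q$ with
\begin{equation}\label{eq:ode}
  \varphi''=\varepsilon f_0g_0\,e^{\mu x}\sin\varphi .
\end{equation}
Conversely, all such data are realized by an alignable V-net.
\end{corollary}

\begin{proof}
We keep the notation of the proof of Theorem~\ref{thm:main}, which gives $f=f_0e^{\mu p}$, $g=g_0e^{\mu q}$, $|M|=fg\sin\varphi$ and, locally, $\varphi=\varphi(x)$. Put $h=1/(1-\cos\varphi)$ and $\varepsilon=\operatorname{sign}\Kg_\eta$. By \eqref{eq:parallel}, $\eta_p=\pm h\psi_q/g$, so $|\langle\eta_{pp},\nu\rangle|=h|M|/g=f\cot(\varphi/2)$. Likewise $|\langle\eta_{qq},\nu\rangle|=g\cot(\varphi/2)$, and \eqref{eq:second} follows. The Gauss--Bonnet formula for small coordinate rectangles, whose sides are geodesics, gives $\varphi_{pq}=\Kg_\eta|\eta_p\times\eta_q|$. By \eqref{eq:area}, this is \eqref{eq:ode}.

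Conversely, given the data, define $f,g,h$ by the same formulas, and let $\omega=\varphi$ if $\varepsilon=1$ and $\omega=\pi-\varphi$ if $\varepsilon=-1$. Then $\omega_{pq}=fg\sin\omega$. This is the sine-Gordon equation in the parameters $\int f\,\dd p$ and $\int g\,\dd q$, which is the classical condition for the existence of a K-net $\psi$ with $|\psi_p|=f$, $|\psi_q|=g$ and angle $\omega$ (see \cite[\S2]{Marvan}). The unit vectors $t_1=\psi_q/g$ and $t_2=\varepsilon\psi_p/f$ enclose the angle $\varphi$. The vector $W=(ht_1)_q-(ht_2)_p$ is tangent, because $\psi$ is asymptotic. Since $(t_1)_p$ and $(t_2)_q$ are normal, $h\cos\varphi=h-1$ and $h_p=h_q$, we get
\[
  \langle W,t_1\rangle=h_q-(h\cos\varphi)_p=0,\qquad
  \langle W,t_2\rangle=(h\cos\varphi)_q-h_p=0 .
\]
So $W=0$, and $\dd\eta=h\,(t_1\,\dd p+t_2\,\dd q)$ defines a net with the metric \eqref{eq:metric}. It satisfies \eqref{eq:rotation}, so it is a V-net, and its length form $h(x)\,\dd x$ is closed. The first paragraph applies to $\eta$ and gives \eqref{eq:second}, with $\operatorname{sign}\Kg_\eta=\operatorname{sign}\varphi''=\varepsilon$.
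\end{proof}

\begin{remark}
Up to rescaling, \eqref{eq:ode} comprises Gambier's two equations: the pendulum equation for $\mu=0$, and the Painlev\'e~III equation of \cite[\S3]{LinConte} for $\mu\neq0$. In the second case, a homothety and possibly the reversal of both coordinates give $\mu=\frac12$. The substitution $(u,v)=2\sqrt{f_0g_0}\,(e^{p/2},e^{q/2})$ then yields the fundamental forms of \cite[Theorem~6.3]{Ras}, with the deformation parameter $\lambda=\sqrt{f_0/g_0}$.
\end{remark}

\end{document}
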